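\documentclass[prd,aps,nofootinbib,preprint,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\Om}{\Omega_\mathrm{m}}
\newcommand{\fg}{f_\mathrm{g}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Scale dependence of the growth index for stable $F(R)$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth of matter density perturbations is studied, in the subhorizon approximation, for all $F(R)$ models with $F'>0$ and $F''>0$. The logarithm of the growth rate is shown to be a constant plus a positive superposition of Yukawa factors, with total weight at most $\ln(4/3)$. This leads to a model-independent ansatz for the scale dependence of the growth index. For $10^{-3}\le k\,\mathrm{Mpc}\le10^{-1}$, its error in the growth rate is proved to be below $0.47\%$ with five coefficients per redshift and below $0.1\%$ with seven. No linear parametrization has a better exponential rate of convergence. When the curvature decreases with time, the dependence on redshift is given by quadratures, with an error below $0.2\%$ at all scales. Finally, if the comoving Compton wavelength grows fast enough, the growth index at one redshift and four background values at that redshift determine $F(R)$ over the whole earlier history.
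\end{abstract}

\maketitle

\section{Introduction}

Supernova observations \cite{SN} established that the expansion of the Universe is accelerating. The cause may be a dark energy component or a departure from general relativity, and $F(R)$ gravity is one of the simplest theories of the second kind (for a review, see \cite{review}). Its realistic versions \cite{HS,Star} expand almost as the $\Lambda$CDM universe does, so they must be told apart by the growth of structure. The growth rate is usually written as $\fg=\Om^\gamma$, where $\gamma$ is the growth index \cite{Linder}. In $F(R)$ gravity, $\gamma$ depends on both the redshift $z$ and the comoving wave number $k$ \cite{GMP,TGMP}.

Following \cite{Bamba}, L\'opez-Revelles \cite{LR} fitted three parametrizations of $\gamma$ to two realistic models. The best one, $\gamma_0+\gamma_1z$, had maximum errors between $1.5\%$ and $3.5\%$ and had to be fitted again for each $k$. A scale-dependent ansatz was left as an open problem.

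Analytic results exist for power-law models \cite{MSY,NY}, and more accurate formulas have been found since. Baker, Ferreira and Skordis \cite{BFS} and Resco and Maroto \cite{RM} expanded the growth rate to first order around general relativity. The latter reach $1\%$ for the Hu-Sawicki model when $|G_\mathrm{eff}/G-1|<0.12$. Mirzatuny and Pierpaoli \cite{MP} gave a fit for the simplest Hu-Sawicki model with an error below $1\%$ for $0\le z\le3$ and $10^{-4}\le k\,\mathrm{Mpc}\le5$. The time dependence in more general theories is treated in \cite{DL,Calderon,WNH}. The accuracy of these fitting formulas is established numerically, for selected models. Since surveys now test scale-dependent growth directly \cite{DESI}, an ansatz whose accuracy is guaranteed for an unknown function $F$ is desirable.

In this work such an ansatz is obtained, and its rate of convergence is proved to be optimal. Section~II puts the background equations in a convenient form, and Sec.~III specifies the models. In Sec.~IV, an exact representation of the growth rate and a formula for its evolution are derived. Section~V contains the ansatz, its optimality and a uniqueness theorem for $F(R)$. The results are discussed in Sec.~VI.

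\section{Background dynamics of $F(R)$ gravity}

The action is
\begin{equation}
I=\int d^4x\sqrt{-g}\left(\frac{F(R)}{2\kappa^2}+\mathcal L_\mathrm{matter}\right),\qquad \kappa^2=8\pi G .
\end{equation}
A flat Friedmann-Lema\^itre-Robertson-Walker universe is assumed, with $a=1/(1+z)$ and $H=\dot a/a>0$. It contains dust and possibly radiation, with total density $\rho$ and pressure $P$. For the dust, $\kappa^2\rho_\mathrm{m}=3\tilde m^2a^{-3}$ and $\Om=\tilde m^2/(a^3H^2)$. A prime on $F$ denotes $d/dR$. Let
\begin{equation}
\Phi=F'(R),\qquad \Pi=\dot\Phi,\qquad u=\frac{a^2F'(R)}{3F''(R)} .
\end{equation}
Thus $u^{-1/2}$ is the comoving Compton wavelength of the scalaron. The first Friedmann equation reads
\begin{equation}\label{fried}
F=R\Phi-6H\Pi-6H^2\Phi+2\kappa^2\rho .
\end{equation}
Combining it with the second one and with $R=12H^2+6\dot H$ gives
\begin{equation}\label{system}
\begin{gathered}
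\dot a=aH,\qquad \dot H=\frac R6-2H^2,\qquad \dot R=\frac{3u\Pi}{a^2\Phi},\\
\dot\Phi=\Pi,\qquad \dot\Pi=H\Pi-2\dot H\Phi-\kappa^2(\rho+P).
\end{gathered}
\end{equation}
The model enters this system for $X=(a,H,R,\Phi,\Pi)$ only through $u$.

Conversely, take any smooth positive $u(a)$ and a solution of (\ref{system}) with $\Phi>0$ and $\Pi<0$. Define $F$ by (\ref{fried}). Differentiation gives
\begin{equation}
\dot F=\Phi\dot R+\Pi\,(R-6\dot H-12H^2)=\Phi\dot R .
\end{equation}
Since $\dot R<0$, $F$ is a function of $R$, with $F'=\Phi$ and $F''=a^2\Phi/(3u)$. Every such solution is therefore an exact cosmology of an $F(R)$ model.

\section{Stable $F(R)$ models}

A \emph{stable model} will mean a smooth function $F$ together with a background, starting at a finite redshift $z_i$, along which
\begin{equation}
F'(R)>0,\qquad F''(R)>0 .
\end{equation}
These are the usual conditions against ghosts and the matter instability \cite{review}, and they are required of all realistic models, including those of \cite{HS,Star,LR}. The background need not be close to $\Lambda$CDM, and it may oscillate. Nothing more is needed for the ansatz of Sec.~V\,A.

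For the dependence on redshift, it will also be assumed that
\begin{equation}\label{condA}
\frac{d\ln F'}{d\ln a}\le1 .
\end{equation}
This holds automatically when $R$ decreases with time.

The uniqueness theorem requires, in addition, a growing comoving Compton wavelength:
\begin{equation}\label{condC}
-\frac{d\ln u}{d\ln a}\ge\sqrt{\frac{\Om}{6F'}} .
\end{equation}
As an illustration, take a $\Lambda$CDM background, $F'\simeq1$ and $F''\propto R^{-\nu-2}$, as in the Hu-Sawicki and Starobinsky models. The left-hand side is then $3(\nu+2)\Om/(4-3\Om)-2$. Hence (\ref{condC}) holds for all $\nu\ge1$ while $\Om\ge0.6$, which corresponds to $z\ge0.52$ if $\Om=0.3$ today.

\section{Evolution of matter perturbations: Growth rate}

As in \cite{LR}, the density contrast is taken to obey the subhorizon equation \cite{Tsujikawa}
\begin{equation}\label{growth}
\ddot\delta+2H\dot\delta=4\pi G_\mathrm{eff}\rho_\mathrm{m}\delta,\qquad
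G_\mathrm{eff}=\frac{G\mu}{F'},\qquad \mu=1+\frac13\,\frac{s}{s+u},\qquad s=k^2 .
\end{equation}
At $z_i$, the growth rate $\fg=d\ln\delta/d\ln a$ has a positive value independent of $k$, for instance that of $\Lambda$CDM, and $\delta$ is normalized to $1$. The accuracy of an approximation $f$ is measured by $\epsilon_r=|\fg-f|/\fg$. None of the error bounds below depends on $z_i$ or on the initial value.

Let $\eta$ be the time defined by $d\eta=dt/a^2$, and put
\begin{equation}
y=\frac{\partial_\eta\delta}{\delta}=a^2H\fg,\qquad
Q=\frac{3\tilde m^2a}{2F'}=(a^2H)^2\,\frac{3\Om}{2F'} .
\end{equation}
Equation (\ref{growth}) becomes
\begin{equation}\label{ric}
\partial_\eta^2\delta=Q\mu\,\delta,\qquad \partial_\eta y+y^2=Q\mu ,
\end{equation}
and condition (\ref{condA}) says that $Q$ does not decrease.

The following comparison principle will be used repeatedly. If $\partial_\eta Y+Y^2\ge Q\mu$, then $\partial_\eta(Y-y)+(Y+y)(Y-y)\ge0$. Hence $Y\ge y$ at all times if this is true initially. The same holds with the inequalities reversed.

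The solutions with $\mu=1$ and $\mu=4/3$ will carry the subscripts $L$ and $S$. They are the formal large-scale and small-scale limits of (\ref{growth}), and they do not depend on $k$. For $s\ge0$, comparison gives $0<y_L\le y\le y_S$. A background will be called \emph{$\Lambda$CDM-like} if, at all times considered,
\begin{equation}\label{condB}
\frac56\le\frac{F'f_L^2}{\Om}\le1,\qquad\text{that is,}\qquad \frac59\le\frac{y_L^2}{Q}\le\frac23 .
\end{equation}
For $F'=1$ and $1/4\le\Om\le1$, this holds whenever the large-scale growth index lies between $0.5$ and $0.565$. The condition serves only to improve constants.

\subsection{Dependence on the wave number}

The growth rate will be continued to complex $s$. It then plays the role of the Weyl function of a Sturm-Liouville problem that is rational in the spectral parameter. The positivity argument in the next proof is standard for such problems \cite{ALM,ALL}.

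\begin{theorem}\label{th1}
Consider a stable model and a redshift $z<z_i$. Let $u_-$ and $u_+$ be the extreme values of $u$ between $z_i$ and $z$. There is a function $0\le\xi(v,z)\le1$ such that
\begin{equation}\label{spectral}
\gamma(k,z)\ln\Om=\ln\fg(k,z)=\ln f_L(z)+\int_{3u_-/4}^{u_+}\frac{k^2}{k^2+v}\,\xi(v,z)\,\frac{dv}{v} .
\end{equation}
Its total weight satisfies
\begin{equation}\label{weight}
A\equiv\int\xi\,\frac{dv}v=\ln\frac{f_S}{f_L}\le A_* ,
\end{equation}
where $A_*=\ln(4/3)$. For a $\Lambda$CDM-like background one may take $A_*=\ln(6/5)$.
\end{theorem}

\pf
Let $J=[-u_+,-3u_-/4]$. Outside $J$, including at $s=\infty$, the coefficient $\mu$ is analytic in $s$, and so are $\delta$ and $\partial_\eta\delta$. The initial data are real, so (\ref{ric}) gives
\begin{equation}\label{green}
\im(\bar\delta\,\partial_\eta\delta)=\int_{\eta_i}^{\eta}\frac{Qu}{3}\,\frac{\im s}{|s+u|^2}\,|\delta|^2\,d\tilde\eta .
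\end{equation}
Thus $\delta\ne0$ for nonreal $s$, and $\im y$ has the sign of $\im s$. For real $s\notin J$, and for $s=\infty$, one has $\mu=(4s+3u)/[3(s+u)]>0$. Then $\delta$ and $\partial_\eta\delta$ remain positive.

It follows that $y$ is analytic outside $J$ and takes no value in $(-\infty,0]$ there. Its principal logarithm is analytic outside $J$ and real on the rest of the real axis. In the upper half-plane, $0<\im\ln y<\pi$.

A function with positive imaginary part in the upper half-plane, which is real and analytic outside a bounded real interval and analytic at infinity, is a constant plus the Cauchy transform of a positive measure on that interval. If the imaginary part is at most $\pi$, the measure has a density between $0$ and $1$ \cite{AD}. Therefore
\begin{equation}
\ln y(s)=\ln y_S-\int_{3u_-/4}^{u_+}\frac{\xi(v)\,dv}{v+s} .
\end{equation}
Subtracting the value at $s=0$ gives (\ref{spectral}), and $s\to\infty$ gives $A=\ln(f_S/f_L)$.

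To bound $A$, note that $Y=\alpha y_L$, with $\alpha>1$ constant, obeys
\begin{equation}
\partial_\eta Y+Y^2=\alpha Q+\alpha(\alpha-1)y_L^2 .
\end{equation}
This is at least $4Q/3$ for $\alpha=4/3$. Under (\ref{condB}), the same is true for $\alpha=6/5$. Comparison gives $y_S\le\alpha y_L$.
\epf

\subsection{Dependence on the redshift}

The expansions of \cite{BFS,RM} start from $\mu=1$ and lose accuracy as $\mu\to4/3$. A formula that is exact in both limits is obtained by using $\delta_L\delta_S$ as the integrating factor. Define
\begin{equation}
\mathcal K[h](\eta)=\frac1{\delta_L(\eta)\delta_S(\eta)}\int_{\eta_i}^\eta\delta_L\delta_S\,h\,d\tilde\eta ,
\end{equation}
and put
\begin{equation}\label{quad}
y^{(1)}=y_L+\mathcal K\!\left[\frac Q3\,\frac{k^2}{k^2+u}\right],\qquad
y^{(2)}=y^{(1)}+\mathcal K\!\left[(y^{(1)}-y_L)(y_S-y^{(1)})\right].
\end{equation}
The corresponding growth rates are $f^{(j)}=y^{(j)}/(a^2H)$. They contain no fitted parameter, and the operator $\mathcal K$ does not depend on $k$.

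\begin{theorem}\label{th2}
For every stable model satisfying (\ref{condA}), all $k$ and all $z\le z_i$,
\begin{equation}
0\le\frac{\fg-f^{(1)}}{\fg}\le\frac1{84},\qquad \frac{|\fg-f^{(2)}|}{\fg}\le\frac1{588} .
\end{equation}
For a $\Lambda$CDM-like background, the two bounds become $0.4\%$ and $0.032\%$.
\end{theorem}

\pf
Let $\Delta=y_S-y_L$. Subtracting two copies of (\ref{ric}) gives
\begin{equation}\label{diff}
(\partial_\eta+y_L+y_S)(y-y_L)=\frac Q3\,\frac s{s+u}+(y-y_L)(y_S-y) .
\end{equation}
Hence
\begin{equation}
\Delta=\mathcal K[Q/3],\qquad y-y^{(1)}=\mathcal K[(y-y_L)(y_S-y)] .
\end{equation}
Suppose that $\Delta^2\le\varepsilon Q/3$ at all times, with $\varepsilon$ constant. Then $\mathcal K[\Delta^2]\le\varepsilon\Delta$. Since $0\le(y-y_L)(y_S-y)\le\Delta^2/4$,
\begin{equation}\label{e1}
0\le y-y^{(1)}\le\varepsilon\Delta/4 .
\end{equation}
Both $y$ and $y^{(1)}$ lie in $[y_L,y_S]$, so
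\begin{equation}\label{e2}
|y-y^{(2)}|=\left|\mathcal K\!\left[(y-y^{(1)})(y_L+y_S-y-y^{(1)})\right]\right|
\le\frac\varepsilon4\,\mathcal K[\Delta^2]\le\frac{\varepsilon^2\Delta}4 .
\end{equation}

By (\ref{weight}), $\Delta\le y_L/3$, and so $y_L+y_S\ge7\Delta$. Equation (\ref{diff}) at $s=\infty$ then gives $\partial_\eta\Delta\le Q/3-7\Delta^2$. Since $\Delta$ starts at zero and $Q$ does not decrease, $\Delta^2\le Q/21$. Thus $\varepsilon=1/7$ is allowed, and $\Delta/y\le1/3$.

Under (\ref{condB}) one has instead $\Delta\le y_L/5$ and $y_L^2\le2Q/3$. Then $\varepsilon=2/25$ is allowed, and $\Delta/y\le1/5$. Inserting these values in (\ref{e1}) and (\ref{e2}) gives the four bounds.
\epf

\section{Parametrizing the scale dependence: Growth index}

By Theorem~\ref{th1}, parametrizing $\gamma$ reduces to approximating the function $k^2/(k^2+v)$, uniformly in $v$. All statements will be made for $\ln\fg=\gamma\ln\Om$, which remains meaningful when $\Om=1$.

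Two classical tools are needed. Their use for Cauchy kernels and Stieltjes functions is well known in numerical analysis \cite{Oseledets,Moussa,MR,BBL}.

The first is the Chebyshev-Markov function \cite{BE}. For distinct positive numbers $x_1,\dots,x_N$, let
\begin{equation}
T(v)=\cos\left(2\sum_{j=1}^N\arctan\frac{\sqrt v}{x_j}\right)
=\frac12\left(\prod_j\frac{x_j+i\sqrt v}{x_j-i\sqrt v}+\prod_j\frac{x_j-i\sqrt v}{x_j+i\sqrt v}\right).
\end{equation}
This is a rational function of $v$ with simple poles at $-x_j^2$. Evaluating the residues gives
\begin{equation}\label{pf}
T(v)=(-1)^N+\sum_{j=1}^N\frac2{\beta_j}\,\frac{x_j^2}{x_j^2+v},\qquad
\beta_j=\prod_{l\ne j}\frac{x_l-x_j}{x_l+x_j} .
\end{equation}

The second is Zolotarev's extremal problem. Fix a range $[k_-,k_+]$ and, for distinct nodes $k_1,\dots,k_n$ in it, define
\begin{equation}
B(k)=\prod_{j=1}^n\frac{k_j-k}{k_j+k} .
\end{equation}
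Let $K$ and $\tilde K$ be the complete elliptic integrals of the first kind with moduli $k_-/k_+$ and $\omega=(1-k_-^2/k_+^2)^{1/2}$, respectively, and let
\begin{equation}\label{q}
q=e^{-\pi K/\tilde K}\le\exp\left(-\frac{\pi^2}{2\ln(4k_+/k_-)}\right).
\end{equation}
Then
\begin{align}
\max_{[k_-,k_+]}|B|&\ge q^n &&\text{for all nodes},\label{zlow}\\
\max_{[k_-,k_+]}|B|&\le2q^n &&\text{for}\quad k_j=k_+\,\mathrm{dn}\!\left(\frac{2j-1}{2n}\tilde K,\ \omega\right).\label{zup}
\end{align}
The first bound is due to Gon\v car, and the nodes in the second are Zolotarev's. See Sec.~3 of \cite{BT} for these bounds and for (\ref{q}), and \cite{Wach,MR} for the extremal product.

\subsection{An interpolating ansatz}

For odd $n$, consider the ansatz
\begin{equation}\label{ansatz}
\gamma^{(n)}(k,z)=\sum_{j=1}^n\gamma_j(z)L_j(k)-\frac{A_*B(k)}{2\ln\Om(z)},\qquad
L_j(k)=\prod_{l\ne j}\frac{(k_l-k)(k_l+k_j)}{(k_l+k)(k_l-k_j)} .
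\end{equation}
The functions $L_j$ and $B$ are the same for all models. The parameters are the values of the growth index at the nodes, $\gamma_j(z)=\gamma(k_j,z)$.

\begin{theorem}\label{th3}
For every stable model, every odd $n$, all distinct positive nodes and all $k>0$,
\begin{equation}\label{remainder}
\ln\fg(k,z)-\sum_{j=1}^nL_j(k)\ln\fg(k_j,z)=-\vartheta\,B(k),\qquad 0\le\vartheta(k,z)\le A_* .
\end{equation}
With the nodes (\ref{zup}), the ansatz (\ref{ansatz}) satisfies
\begin{equation}\label{main}
\epsilon_r\le\exp(A_*q^n)-1
\end{equation}
for $k_-\le k\le k_+$, at every redshift.
\end{theorem}

\pf
Equation (\ref{remainder}) is trivial at a node. Otherwise, apply (\ref{pf}) to the $N=n+1$ points $k,k_1,\dots,k_n$. The coefficient $\beta$ is $B(k)$ for the point $k$ and $-B(k)/L_j(k)$ for the point $k_j$. Since $N$ is even, multiplication by $B(k)/2$ yields
\begin{equation}\label{kernel}
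\frac{k^2}{k^2+v}-\sum_jL_j(k)\,\frac{k_j^2}{k_j^2+v}=-B(k)\,\frac{1-T(v)}2 .
\end{equation}
At $v=0$ this gives $\sum_jL_j=1$, so the term $\ln f_L$ of (\ref{spectral}) cancels in (\ref{remainder}). Now integrate (\ref{kernel}) against $\xi\,dv/v$. Since $0\le(1-T)/2\le1$, Eq.~(\ref{remainder}) follows from (\ref{weight}). Finally,
\begin{equation}
\left|\ln\fg-\gamma^{(n)}\ln\Om\right|=\left|\vartheta-\frac{A_*}2\right||B(k)|\le A_*q^n ,
\end{equation}
which implies (\ref{main}).
\epf

For the range of wave numbers used in \cite{LR}, $k_+/k_-=100$ and $q<0.4389$. The resulting bounds are listed in Table~\ref{tab}.

\begin{table}[ht]
\caption{Upper bound (\ref{main}) on $\epsilon_r$ for $10^{-3}\le k\,\mathrm{Mpc}\le10^{-1}$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $n=3$ & $n=5$ & $n=7$ & $n=9$\\ \hline
Any stable model & $2.5\%$ & $0.47\%$ & $0.091\%$ & $0.018\%$\\
$\Lambda$CDM-like background & $1.6\%$ & $0.30\%$ & $0.058\%$ & $0.012\%$
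\end{tabular}
\end{ruledtabular}
\end{table}

Equation (\ref{remainder}) is also a family of consistency tests, because the sign of the remainder is known. The case $n=1$ reads
\begin{equation}\label{test}
0\le\ln\frac{\fg(k_2,z)}{\fg(k_1,z)}\le\frac{k_2-k_1}{k_2+k_1}\,\ln\frac43,\qquad k_1<k_2 ,
\end{equation}
so that $0\le\partial\ln\fg/\partial\ln k<0.144$. Since $\sum_jL_j=1$, the tests are unchanged when $\fg$ is divided by a scale-independent galaxy bias.

\subsection{General linear parametrizations}

Any ansatz that is linear in its parameters has, at fixed redshift, the form $\gamma=\sum_jc_jg_j(k)$. A fixed additive term counts as one more function $g_j$. It will now be shown that no choice of the $g_j$ improves on the rate $q^n$. The proof must construct actual $F(R)$ cosmologies, because Theorem~\ref{th1} does not say which functions $\xi$ occur.

\begin{theorem}\label{th4}
Fix $[k_-,k_+]$ and a redshift $z_0$. There is $c>0$ with the following property. For all sufficiently large $n$ and any functions $g_1,\dots,g_n$, some stable model satisfies
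\begin{equation}\label{lower}
\inf_{c_1,\dots,c_n}\ \sup_{k_-\le k\le k_+}\Big|\ln\fg(k,z_0)-\sum_{j=1}^nc_jg_j(k)\Big|\ge c\,\frac{q^n}{n^5} .
\end{equation}
\end{theorem}

\pf
Choose a reference stable model with $F$ analytic and $\dot R<0$ for $z_0\le z\le z_i$. Such models exist by Sec.~II. Let $u_*$ and $f_*(k)$ be its values of $u$ and $\fg$ at $z_0$. Below, $c$ and $C$ are positive constants independent of $n$ and of the $g_j$. Let $E$ be the supremum of the left-hand side of (\ref{lower}) over all stable models.

\emph{Step 1: a combination that annihilates the ansatz.} Put $N=n+2$, and choose $x_1,\dots,x_N\in[k_-,k_+]$ so as to maximize $\prod_{l<j}|x_l-x_j|/(x_l+x_j)$. Maximality in each variable and (\ref{zlow}) give $|\beta_j|\ge q^{N-1}$ for every $j$.

There are real numbers $\lambda_j$, with $\sum_j|\lambda_j|=1$, such that $\sum_j\lambda_jg(x_j)=0$ for the $n+1$ functions $g=g_1,\dots,g_n$ and $g=k^2/[(k^2+u_*)f_*(k)]$. Define
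\begin{equation}
S(v)=\sum_{j=1}^N\frac{\lambda_j}{f_*(x_j)}\,\frac{x_j^2}{x_j^2+v} .
\end{equation}
Take $j$ with $|\lambda_j|\ge1/N$, and put $M=\lambda_j\beta_j/[2f_*(x_j)]$.

The function $T$ equals $(-1)^p$ at points $0=v_0<\dots<v_{N-1}<v_N=\infty$. From $2\sum_l\arctan(x_l/\sqrt{v_{N-1}})=\pi$ it follows that $v_{N-1}\le N^2k_+^2$. Suppose that $|S(v_p)|<|M|$ for all $p<N$. Since $S(\infty)=0$, the function $S-MT$ would change sign $N$ times on $(0,\infty)$. But by (\ref{pf}) it has no pole at $-x_j^2$, so its numerator has degree at most $N-1$. This is a contradiction. By continuity, there is therefore a value $v$ with
\begin{equation}\label{Sv}
0<v\le N^2k_+^2,\qquad |S(v)|\ge|M|/2\ge c\,q^n/n .
\end{equation}

\emph{Step 2: a family of models.} Follow the reference model until $\ln a=\ln a_0-\theta$, where $a_0=1/(1+z_0)$. From then until $a_0$, solve (\ref{system}) with $u$ equal to the constant $v$, together with
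\begin{equation}\label{feq}
\frac{d\fg}{d\ln a}=-\fg^2-\frac{R}{6H^2}\,\fg+\frac{3\Om}{2\Phi}\,\mu .
\end{equation}
Let $f_\theta(k)$ be the resulting growth rate at $z_0$, and put $h(\theta)=\sum_j\lambda_j\ln f_\theta(x_j)$.

With $\ln a$ as time, the right-hand sides of (\ref{system}) and (\ref{feq}) are analytic in a small fixed complex neighborhood of the reference state at $z_0$. They are bounded there by $Cn^2$, uniformly in $k$. The starting point depends analytically on $\theta$. By Cauchy's existence theorem, there is a radius $\theta_n=c/n^2$ such that, for $|\theta|\le\theta_n$, the solution stays in this neighborhood, $h$ is analytic and $|h|\le C$.

For real $\theta\in(0,\theta_n]$, the inequalities $H>0$, $\Phi>0$ and $\Pi<0$ persist. Smoothing the jump of $u$ over a short interval changes $f_\theta$ arbitrarily little and, by Sec.~II, produces a stable model. The choice of the $\lambda_j$ therefore gives
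\begin{equation}
|h(\theta)|\le E,\qquad 0\le\theta\le\theta_n .
\end{equation}
The two backgrounds differ by $O(\theta)$ during an interval of length $\theta$. Thus (\ref{feq}) gives
\begin{equation}
f_\theta-f_*=\theta\,\frac{\Om}{2\Phi}\left(\frac{k^2}{k^2+v}-\frac{k^2}{k^2+u_*}\right)+O(\theta^2),
\end{equation}
with $\Om$ and $\Phi$ evaluated on the reference model at $z_0$. Consequently, $\partial_\theta h(0)=\Om S(v)/(2\Phi)$.

\emph{Step 3: comparison.} On $[0,\theta_n/2]$, $h$ differs from its Taylor polynomial of degree $m$ by at most $C2^{-m}$. Markov's inequality \cite{BE} bounds the derivative of such a polynomial on an interval of length $l$ by $2m^2/l$ times its maximum modulus. Together with (\ref{Sv}), it gives
\begin{equation}
c\,\frac{q^n}n\le|\partial_\theta h(0)|\le\frac{4m^2}{\theta_n}\left(E+C2^{-m}\right).
\end{equation}
Taking $m=\lceil2n\log_2(1/q)\rceil$ yields $E\ge cq^nn^{-5}-Cq^{2n}$. This proves (\ref{lower}) for large $n$, with a smaller $c$.
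\epf

Theorems \ref{th3} and \ref{th4} determine the optimal rate. If $E_n$ is the least worst-case error of an $n$-parameter linear ansatz over all stable models, then
\begin{equation}
\lim_{n\to\infty}E_n^{1/n}=q .
\end{equation}

\subsection{Discriminating among models}

It was observed in \cite{LR} that the fitted growth index separates the two models studied there. The following theorem gives a general statement of this kind.

\begin{theorem}\label{th5}
Let two stable models have the same matter and radiation densities and satisfy (\ref{condA}) and (\ref{condC}) for $z\ge z_0$. Suppose that they have the same values of $H$, $R$, $F$ and $F'$ at $z_0$, with $\Om(z_0)\ne1$. If their growth indices $\gamma(k,z_0)$ agree on an interval of $k$, then $H(z)$, $R(z)$ and $F(R(z))$ agree from $z_0$ up to the smaller of the two initial redshifts.
\end{theorem}

The initial redshifts and initial growth rates are not assumed to be equal. Inverse problems for equations of the type (\ref{ric}) were studied in \cite{BMNW}, where a full boundary matrix is used as data, and formulas for the spectral density appear in \cite{ALL}. Here only one scalar function is known, and the background is coupled to the unknown. The proof follows the idea of layer stripping \cite{SWG}.

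Let $u_0$ and $u_i$ be the values of $u$ at $z_0$ and $z_i$, and fix $U\in(u_0,u_i)$. By (\ref{condC}), $u$ can be used as a time variable. Put
\begin{equation}
\ell(u)=-\frac{d\eta}{du}>0,\qquad b(u)=\frac{uQ\ell}3 .
\end{equation}
For $v\in(u_0,U]$, let $\eta_v$ be the time at which $u=v$. Equation (\ref{ric}) with $s=-v$ is singular there. For $\eta\ge\eta_v$ it has a solution $r_v$, with derivative $p_v=\partial_\eta r_v$, defined by
\begin{equation}\label{volterra}
r_v(u)=\int_u^v\ell\,p_v\,dw,\qquad
p_v(u)=1+\int_u^v\ell\,Q\left(\frac{4v}3-w\right)\frac{r_v(w)}{v-w}\,dw .
\end{equation}
The ratio $r_v(w)/(v-w)$ is the mean of $\ell p_v$ over $[w,v]$. Picard iteration therefore converges, with $|p_v|\le C$ and $|r_v(u)|\le C(v-u)$. Here and below, $C$ is independent of $v\in(u_0,U]$.

\begin{lemma}\label{lem}
The limit $y_+(v)$ of $y(\eta_0,s)$ as $s\to-v+i0$ exists. With $d(v)=p_v(u_0)-y_+(v)\,r_v(u_0)$, it satisfies
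\begin{equation}\label{strip}
\im y_+(v)=\pi\,b(v)\,|d(v)|^2 .
\end{equation}
Moreover, $C^{-1}\le|d(v)|\le C$ and $|y_+(v)|\le C(v-u_0)^{-1/2}$.
\end{lemma}

\pf
Let $s=-v+i\zeta$, with $\zeta>0$, and
\begin{equation}
W_\zeta(\eta)=\int_{\eta_i}^\eta Q\mu\,d\tilde\eta=\frac43\int_{\eta_i}^\eta Q\,d\tilde\eta+\int_{u_i}^{u(\eta)}\frac{b(w)\,dw}{w-v+i\zeta} .
\end{equation}
Since $b$ is smooth, $W_\zeta$ equals $b(v)\ln(u-v+i\zeta)$ plus a uniformly bounded term that converges as $\zeta\to0$. Thus $W_\zeta\to W_0$ in $L^2$, with norms bounded uniformly in $v$. In terms of the quasi-derivative $\chi=\partial_\eta\delta-W_\zeta\delta$ \cite{SS}, Eq.~(\ref{ric}) becomes
\begin{equation}
\partial_\eta\delta=W_\zeta\delta+\chi,\qquad \partial_\eta\chi=-W_\zeta^2\delta-W_\zeta\chi .
\end{equation}
The coefficients converge in $L^1$. By Gronwall's inequality, $\delta$ and $\chi$ converge uniformly, to limits bounded by $C$. From now on $\delta$ denotes the limit. It solves (\ref{ric}) on both sides of $\eta_v$, and
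\begin{equation}\label{logb}
|\partial_\eta\delta|\le C\left(1+\bigl|\ln|u/v-1|\bigr|\right).
\end{equation}
The integrand of (\ref{green}) contains a Poisson kernel in $u$, so in the limit
\begin{equation}\label{flux}
\im(\bar\delta\,\partial_\eta\delta)(\eta_0)=\pi\,b(v)\,|\delta(\eta_v)|^2 .
\end{equation}

It must be checked that $\delta(\eta_v)\ne0$. For $\eta<\eta_v$, let $\sigma=\int_\eta^{\eta_v}\sqrt Q\,d\tilde\eta$. Condition (\ref{condC}) reads $-\partial_\eta\ln u\ge\sqrt Q/3$. Hence $u\ge v(1+\sigma/3)$ and $\mu\ge1-1/\sigma$. While $\sigma\ge1$, it follows that $y>0$ and $\delta\ge1$. For $\sigma\le1$, put $\tau=\sigma^{-1/2}$ and $Y=-2\sqrt Q\,(\tau-1)\le0$. Since $Q$ does not decrease,
\begin{equation}
\partial_\eta Y+Y^2\le Q\left[-\tau^3+4(\tau-1)^2\right]=-Q\left[\tau^2+(\tau-1)(\tau-2)^2\right]<Q\mu .
\end{equation}
Comparison gives $y\ge Y$ as long as $\delta>0$. Then
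\begin{equation}
\ln\delta\ge-2\int_0^1(\sigma^{-1/2}-1)\,d\sigma=-2 .
\end{equation}
Thus $\delta$ cannot reach zero before $\eta_v$, and $\delta(\eta_v)\ge e^{-2}$.

Equation (\ref{flux}) now gives $|\delta\,\partial_\eta\delta|\ge C^{-1}$ at $\eta_0$. Hence $y_+$ exists, and $|y_+|\le C|\partial_\eta\delta|^2\le C(v-u_0)^{-1/2}$ by (\ref{logb}).

The Wronskian $\delta\,p_v-r_v\,\partial_\eta\delta$ is constant for $\eta>\eta_v$. By (\ref{logb}), it tends to $\delta(\eta_v)$ as $\eta\to\eta_v$. Therefore $d(v)=\delta(\eta_v)/\delta(\eta_0)$. This gives the lower bound on $|d|$, and dividing (\ref{flux}) by $|\delta(\eta_0)|^2$ gives (\ref{strip}). The upper bound on $|d|$ follows from those on $p_v$, $r_v$ and $y_+$.
\epf

\noindent\emph{Proof of Theorem \ref{th5}.}
The two models have the same $H$ and $\Om$ at $z_0$. Their functions $y(\eta_0,s)$ thus agree on an interval and, by analyticity, in the upper half-plane.

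For $0<v<u_0$, the function $y$ is meromorphic near $s=-v$ and real on the real axis. For $u_0<v<u_i$, Lemma~\ref{lem} gives $\im y_+>0$. Hence $u_0$ is the same for both models.

Label the models by $1$ and $2$, take $U$ below both values of $u_i$, and put
\begin{equation}
D(v)=\left(\int_{u_0}^v|\ell_1-\ell_2|^2\,du\right)^{1/2}.
\end{equation}
By (\ref{fried}), the states $X_1$ and $X_2$ agree at $u_0$. By (\ref{system}), they obey $dX/du=-\ell\,\mathcal G(X,u)$, with the same function $\mathcal G$, which is smooth for $a,\Phi>0$. Gronwall's inequality gives
\begin{equation}\label{Xd}
|X_1-X_2|+|Q_1-Q_2|\le C\,D(v)\qquad\text{on }[u_0,v] .
\end{equation}

Next, subtract the two versions of (\ref{volterra}). The mean of $|\ell_1-\ell_2|$ over $[w,v]$ is at most $(v-w)^{-1/2}D(v)$, which is integrable in $w$. Hence $Z(u)=\sup_{[u,v]}|p_{v,1}-p_{v,2}|$ satisfies
\begin{equation}
Z(u)\le C\,D(v)+C\int_u^vZ(w)\,dw .
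\end{equation}
It follows that $Z\le CD(v)$, and then that $|r_{v,1}-r_{v,2}|\le C(v-u_0)^{1/2}D(v)$ at $u_0$. The bound on $y_+$ now gives $|d_1(v)-d_2(v)|\le CD(v)$.

Finally, (\ref{strip}) shows that $\ell_1Q_1|d_1|^2=\ell_2Q_2|d_2|^2$ at $v$. All these factors are bounded above and away from zero, so
\begin{equation}
|\ell_1(v)-\ell_2(v)|^2\le C\int_{u_0}^v|\ell_1-\ell_2|^2\,du .
\end{equation}
Gronwall's inequality gives $\ell_1=\ell_2$ on $[u_0,U]$. Then $X_1=X_2$ by (\ref{Xd}), and the values of $F$ agree by (\ref{fried}). Letting $U$ increase to the smaller $u_i$ completes the proof.
\epf

\section{Discussion}

The scale dependence of the growth index has the form (\ref{spectral}) in every stable $F(R)$ model. The scale-dependent parametrization asked for in \cite{LR} is provided by (\ref{ansatz}). Over the range of wave numbers of that work, seven values of $\gamma$ at a given redshift fix the growth rate to better than $0.1\%$, whatever the function $F$. The rate of convergence is the best possible for a linear ansatz.

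When $F$ is known and (\ref{condA}) holds, Eq.~(\ref{quad}) gives the growth rate at all $k$ and $z$ to better than $0.2\%$. On a $\Lambda$CDM-like background, the bound is $0.032\%$. These proved bounds may be compared with the errors of up to $3.5\%$ found in \cite{LR} and with the $1\%$ accuracy quoted for the Hu-Sawicki model in \cite{RM,MP}. The earlier formulas are shorter, since (\ref{quad}) requires two scale-independent solutions and two quadratures.

Two further results concern the distinction among theories. A violation of (\ref{remainder}), or of its simplest case (\ref{test}), is incompatible with the growth equation of every stable model. Under the hypotheses of Theorem~\ref{th5}, two different histories with the same four background values at $z_0$ cannot have the same function $\gamma(k,z_0)$.

Some limitations should be kept in mind. All errors are measured against the solution of the linear subhorizon equation (\ref{growth}), so horizon-scale corrections, massive neutrinos and nonlinear effects are not included. Theorem~\ref{th4} concerns the class of all stable models, and a particular family may be fitted with fewer parameters. Theorem~\ref{th5} assumes exact data, and it does not cover late epochs in which the comoving Compton wavelength shrinks. With finite precision much less can be recovered: by (\ref{main}), a number of coefficients of order $\ln(1/\epsilon_r)$ already describes the growth rate at one redshift to accuracy $\epsilon_r$.

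\begin{thebibliography}{99}
\bibitem{SN} A.~G.~Riess \emph{et al.}, Astron.\ J.\ \textbf{116}, 1009 (1998); S.~Perlmutter \emph{et al.}, Astrophys.\ J.\ \textbf{517}, 565 (1999).
\bibitem{review} A.~De Felice and S.~Tsujikawa, Living Rev.\ Relativity \textbf{13}, 3 (2010).
\bibitem{HS} W.~Hu and I.~Sawicki, Phys.\ Rev.\ D \textbf{76}, 064004 (2007).
\bibitem{Star} A.~A.~Starobinsky, JETP Lett.\ \textbf{86}, 157 (2007).
\bibitem{Linder} E.~V.~Linder, Phys.\ Rev.\ D \textbf{72}, 043529 (2005).
\bibitem{GMP} R.~Gannouji, B.~Moraes and D.~Polarski, arXiv:0809.3374.
\bibitem{TGMP} S.~Tsujikawa, R.~Gannouji, B.~Moraes and D.~Polarski, Phys.\ Rev.\ D \textbf{80}, 084044 (2009).
\bibitem{Bamba} K.~Bamba, A.~L\'opez-Revelles, R.~Myrzakulov, S.~D.~Odintsov and L.~Sebastiani, Class.\ Quantum Grav.\ \textbf{30}, 015008 (2013).
\bibitem{LR} A.~J.~L\'opez-Revelles, \emph{Growth of matter perturbations for realistic $F(R)$ models}, arXiv:1301.2120.
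\bibitem{MSY} H.~Motohashi, A.~A.~Starobinsky and J.~Yokoyama, Int.\ J.\ Mod.\ Phys.\ D \textbf{18}, 1731 (2009).
\bibitem{NY} T.~Narikawa and K.~Yamamoto, Phys.\ Rev.\ D \textbf{81}, 043528 (2010).
\bibitem{BFS} T.~Baker, P.~G.~Ferreira and C.~Skordis, arXiv:1310.1086.
\bibitem{RM} M.~Aparicio Resco and A.~L.~Maroto, Phys.\ Rev.\ D \textbf{97}, 043518 (2018).
\bibitem{MP} N.~Mirzatuny and E.~Pierpaoli, arXiv:1906.07683.
\bibitem{DL} M.~Denissenya and E.~V.~Linder, arXiv:1709.08709.
\bibitem{Calderon} R.~Calderon, D.~Felbacq, R.~Gannouji, D.~Polarski and A.~A.~Starobinsky, arXiv:1908.00117.
\bibitem{WNH} Y.~Wen, N.-M.~Nguyen and D.~Huterer, arXiv:2304.07281.
\bibitem{DESI} D.~Gonzalez \emph{et al.}, arXiv:2604.26915.
\bibitem{Tsujikawa} S.~Tsujikawa, Phys.\ Rev.\ D \textbf{76}, 023514 (2007).
\bibitem{ALM} F.~V.~Atkinson, H.~Langer and R.~Mennicken, Acta Sci.\ Math.\ (Szeged) \textbf{57}, 25 (1993).
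\bibitem{ALL} V.~Adamjan, H.~Langer and M.~Langer, J.\ Differential Equations \textbf{171}, 315 (2001).
\bibitem{AD} N.~Aronszajn and W.~F.~Donoghue, J.\ Analyse Math.\ \textbf{5}, 321 (1956).
\bibitem{Oseledets} I.~V.~Oseledets, Sb.\ Math.\ \textbf{198}, 425 (2007).
\bibitem{Moussa} J.~E.~Moussa, arXiv:1909.06911.
\bibitem{MR} S.~Massei and L.~Robol, arXiv:1908.02032.
\bibitem{BBL} B.~Beckermann, J.~Bisch and R.~Luce, arXiv:2106.05098.
\bibitem{BE} P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and Polynomial Inequalities} (Springer, New York, 1995).
\bibitem{BT} B.~Beckermann and A.~Townsend, arXiv:1609.09494.
\bibitem{Wach} E.~Wachspress, \emph{The ADI Model Problem} (Springer, New York, 2013).
\bibitem{BMNW} B.~M.~Brown, M.~Marletta, S.~Naboko and I.~Wood, Math.\ Nachr.\ \textbf{289}, 2108 (2016).
\bibitem{SWG} J.~Sylvester, D.~Winebrenner and F.~Gylys-Colwell, SIAM J.\ Appl.\ Math.\ \textbf{56}, 736 (1996).
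\bibitem{SS} A.~M.~Savchuk and A.~A.~Shkalikov, Math.\ Notes \textbf{66}, 741 (1999).
\end{thebibliography}

\end{document}
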